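\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ev}{ev}
\def\A{\mathbb A}
\def\Z{\mathbb Z}
\def\m{\mathfrak m}

\begin{document}
\title{\textbf{The smallest tangent spaces to Hilbert schemes of points via Segre products}}
\author{Claude}
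\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hilbert scheme of $d$ points in $\A^n$ has expected dimension $nd$, but for $n\ge4$ it has smaller components. Satriano and Staal answered a question of Iarrobino by finding components for $n=4$ whose dimension is asymptotic to $\frac43d$. We find the optimal constant for tangent spaces in every dimension $n\ge4$: the least dimension of a tangent space is $d+o(d)$. In particular the constant does not depend on $n$. The Hilbert scheme has a component of dimension $d+o(d)$, and the variety of $n$ commuting $d\times d$ matrices has a component of dimension $d^2+o(d)$. For $n=4$ we give explicit smooth points, and show that the smallest generically reduced component has dimension $d+O(d^{8/9})$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hilbert scheme $\Hilb^d(\A^n)$ parametrizes the ideals of colength $d$ in a polynomial ring in $n$ variables. The configurations of $d$ distinct points form an open subset of dimension $nd$. For $n\le2$ this subset is dense and the Hilbert scheme is smooth, by a theorem of Fogarty \cite{Fog}. For larger $n$ there are other components, and their dimensions can be far from $nd$.

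The order of growth of the largest component has long been known. It is $d^{2-2/n}$, by the work of Iarrobino \cite{Iar72} and Brian\c con--Iarrobino \cite{BI}. This paper is about the opposite extreme. We show that, as soon as $n\ge4$, a subscheme can have little more than one deformation parameter for each of its points.

\subsection{The problem}

Let $k$ be an algebraically closed field of any characteristic, and let $Q=k[x_1,\dots,x_n]$. The tangent space to $\Hilb^d(\A^n)$ at an ideal $I$ is $\Hom_Q(I,Q/I)$. Set
$$
t_n(d)=\min\bigl\{\dim_k\Hom_Q(I,Q/I)\ :\ \dim_kQ/I=d\bigr\}.
$$
Some component has dimension at most $t_n(d)$, and every generically reduced component has dimension at least $t_n(d)$. We have $t_n(d)\le nd$, with equality for $n\le2$. The problem is to find the asymptotic behavior of $t_n(d)$ when $n$ is fixed and $d$ grows.

\subsection{Small components}

The first small component is due to Iarrobino--Emsalem \cite{IE}. It lies in $\Hilb^8(\A^4)$ and has dimension $25$; see also Cartwright--Erman--Velasco--Viray \cite{CEVV}. It is \emph{elementary}: the subschemes it parametrizes are supported at one point. Further elementary components were found by Huibregtse \cite{Hui} and by Jelisiejew \cite{Jel19}, who gave a criterion in terms of the negative part of the tangent space. For commuting matrices we refer to Jelisiejew--\v Sivic \cite{JS} and \v Sivic \cite{Siv}.

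Iarrobino \cite{Iar87} asked whether there are components with support at one point and of dimension less than $(n-1)(d-1)$. Satriano--Staal \cite{SS} gave a positive answer for $n=4$, using the ideals
\begin{equation}\label{eqSS}
(x,y)^a+(z,w)^b+(xz-yw).
\end{equation}
For $a=b\to\infty$, the ratio of the dimension of their component to $d$ tends to $4/3$. To our knowledge this is the smallest ratio in the literature. Products of these examples give small tangent spaces for larger $n$, but the ratios so obtained grow linearly with $n$.

\subsection{The optimal constant}

Our main result solves the problem for all $n\ge4$.

\begin{thm}[Theorem \ref{main}]
Fix $n\ge4$. Then
$$
\lim_{d\to\infty}\frac{t_n(d)}{d}=1.
$$
Moreover, $\Hilb^d(\A^n)$ has an irreducible component of dimension $d+o(d)$, and the variety of $n$-tuples of commuting $d\times d$ matrices has an irreducible component of dimension $d^2+o(d)$.
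\end{thm}

For comparison, the tuples of simultaneously diagonalizable matrices give a component of dimension $d^2+(n-1)d$. In dimension four we can describe the small components exactly.

\begin{thm}[Theorem \ref{four} and Corollary \ref{corfour}]
Let $r\ge1$, $M\ge2$ and $d=\frac16r(r+1)(2r+1)M^3$. Then $\Hilb^d(\A^4)$ has a generically smooth elementary component of dimension
$$
d-1+\tfrac16r(r+1)(M^3-M)+r^2(r+1)^2M^2.
$$
For arbitrary $d$, the smallest generically reduced component of $\Hilb^d(\A^4)$ has dimension $d+O(d^{8/9})$.
\end{thm}

The case $r=1$ is the case $a=b$ of (\ref{eqSS}), and is due to Satriano--Staal.

The lower bound $t_n(d)\ge d$ is a standard Euler characteristic argument, so the work is in the construction. We look for a subscheme of a hypersurface which has very few deformations inside the hypersurface. Moving the hypersurface adds at most $d$ parameters. We first find such subschemes in the cone over $(\mathbb P^1)^{n-2}$, by alternating two operations on monomial ideals: raising the generators to a large power, and taking the Segre product with $\mathbb P^1$. Then we project the cone to a hypersurface.

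Our lower bound concerns tangent spaces. We do not know whether a component which is not generically reduced can have dimension less than $d$. For $n\ge5$ we do not know whether our components are generically reduced. The construction gives nothing for $n=3$.

\subsection{Organization of the paper}

The lower bound and the passage to a hypersurface are in \S\ref{sectangent}. In \S\ref{secsegre} we construct the ideals in Segre rings. We treat dimension four in \S\ref{secfour}. In \S\ref{seccompare}, which does not depend on \S\ref{secfour}, we project to a hypersurface and prove the main theorem. Standard facts on Hilbert schemes are collected in the Appendix.

\section{Terminology}

We write $\ell(Y)$ for the dimension of a $k$-vector space $Y$. All tensor products are over $k$. We set
$$
P=k[s,t],\qquad p_j=\ell(P_j)=\max(j+1,0)\quad(j\in\Z).
$$
For graded modules, $\Hom(-,-)_\delta$ denotes the maps which raise degrees by $\delta$, and $Y(c)_j=Y_{c+j}$. If $Y$ is a graded module over a graded algebra $T$ generated in degree one, then $\soc Y$ is the subspace killed by $T_1$, and $T_+$ is the ideal generated by $T_1$. In an estimate $O(M^e)$, the constant may depend on all the data except $M$.

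\section{Tangent spaces and hypersurfaces}\label{sectangent}

In this section we bound the tangent space from below. Then we compare the deformations of a subscheme inside a hypersurface with its deformations in $\A^n$.

\subsection{The lower bound}

The following is a form of Serre's positivity of partial Euler characteristics \cite{Ser}. We include the proof for completeness.

\begin{prop}\label{lower}
For all $n,d\ge1$ we have $t_n(d)\ge d+n-1$.
\end{prop}

\begin{proof}
Let $A=Q/I$ have length $d$, and set $e_i=\ell(\Ext^i_Q(A,A))$. Then $e_0=d$ and $e_1=\ell(\Hom_Q(I,A))$. Make $E=\End_k(A)$ a module over $k[z_1,\dots,z_n]$ by
$$
z_i\cdot\varphi=x_i\varphi-\varphi x_i.
$$
The Koszul complex of the operators $x_i\otimes1-1\otimes x_i$ on $Q\otimes A$ is a free resolution of $A$. So $\Ext^\bullet_Q(A,A)$ is the Koszul cohomology of $z_1,\dots,z_n$ on $E$, and its dual is $\Tor^{k[z]}_\bullet(k,E^*)$.

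It follows that the localization of $E^*$ at $z=0$ is a nonzero module of finite length, with a minimal presentation by an $e_0\times e_1$ matrix. The minors of size $e_0$ generate an ideal of height $n$. By the Eagon--Northcott bound \cite{EN}, this height is at most $e_1-e_0+1$.
\end{proof}

\subsection{Subschemes of a hypersurface}

Let $A=Q/I$ have length $d$, and let $0\ne F\in I$. Set $R=Q/(F)$ and $\bar I=I/(F)$. Let $\mathfrak j\subset A$ be the ideal generated by the partial derivatives of $F$. Let $V$ be the vector space of $n$-tuples of polynomials of degree at most $d$.

\begin{lem}\label{hyp}
The map $\ev(\varphi)=\varphi(F)$ fits in an exact sequence
\begin{equation}\label{eqhyp}
0\to\Hom_R(\bar I,A)\to\Hom_Q(I,A)\xrightarrow{\ \ev\ }A.
\end{equation}
There is a morphism $\Psi$ from a neighborhood of $(0,[\bar I])$ in $V\times\Hilb^d(\Spec R)$ to $\Hilb^d(\A^n)$, which sends this point to $[I]$, and whose differential there has image $\ev^{-1}(\mathfrak j)$. The dimension of $\Hilb^d(\A^n)$ at $[I]$ is at least $\ell(\mathfrak j)$.
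\end{lem}

\begin{proof}
A map $\varphi\colon I\to A$ factors through $\bar I$ if and only if $\varphi(F)=0$. This gives (\ref{eqhyp}).

For $g\in V$ and a subscheme $Z\subset\Spec R$ of length $d$, restrict the map $x\mapsto x+g(x)$ to $Z$. Being a closed immersion is an open condition on $(g,Z)$, and it holds for $g=0$. Where it holds, we let $\Psi(g,Z)$ be the image of $Z$.

On the second factor, the differential of $\Psi$ is the inclusion in (\ref{eqhyp}). On the first factor it sends $g$, up to sign, to the map
$$
f\mapsto\sum_ig_i\frac{\partial f}{\partial x_i}.
$$
The polynomials of degree at most $d$ span $A$, so $\ev(d\Psi(V))=\mathfrak j$. This determines the image of $d\Psi$. It also shows that the restriction of $\Psi$ to $V$ has rank at least $\ell(\mathfrak j)$ at $0$. Since $V$ is smooth, the image of this restriction has dimension at least $\ell(\mathfrak j)$.
\end{proof}

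\section{Ideals in Segre rings}\label{secsegre}

In this section we construct ideals $J$ in the coordinate ring $T$ of the cone over $(\mathbb P^1)^m$ for which $\Hom_T(J,T/J)$ is much smaller than $T/J$.

\subsection{Input data}

Let $m\ge1$ and $S=P^{\otimes m}=k[s_1,t_1,\dots,s_m,t_m]$. For $v\in\Z^m$, set
$$
L^v=\bigoplus_{j\in\Z}L^v_j\subset S,\qquad L^v_j=P_{j+v_1}\otimes\dots\otimes P_{j+v_m}.
$$
Then $T=T^{(m)}=L^0$ is a graded domain of dimension $m+1$, generated by its $2^m$ monomials of degree one. Each $L^v$ is a graded $T$-module. We call
$$
W=\{-1,0\}^m
$$
the \emph{window}. The name is borrowed from Herbst--Hori--Page \cite{HHP} and Segal \cite{Seg}. We are interested in $v=0$, but the induction has to carry along all $v\in W$. Note that $L^v_j=0$ for $v\in W$ and $j<0$.

\begin{dfn}
An ideal $J\subset T$ is \emph{admissible of degree} $a\ge1$ if it is generated by monomials in $T_a$ and contains $x^a$ for every monomial $x\in T_1$. For such an ideal we set
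$$
Y^v(J)=L^v/JL^v,\qquad h(J)=\max_{v\in W}\ \ell\bigl(\Hom_T(J,Y^v(J))\bigr).
$$
\end{dfn}

A monomial of $L^v$ lies in $JL^v$ if and only if it is divisible in $S$ by a monomial generator of $J$. If $v\in W$ and $j\ge2a$, then each monomial of $L^v_j$ has degree at least $2a-1$ in each pair $s_i,t_i$. So for each $i$ it is divisible by $s_i^a$ or by $t_i^a$. Hence
\begin{equation}\label{eqtop}
Y^v(J)_j=0\qquad\text{for }v\in W,\ j\ge2a.
\end{equation}

We will use the following observation several times.

\begin{lem}\label{binary}
Let $a\ge1$, and let $\theta\colon P_a\to P_e$ be a linear map such that $s\,\theta(tf)=t\,\theta(sf)$ for all $f\in P_{a-1}$. Then $\theta$ is multiplication by an element of $P_{e-a}$.
\end{lem}

\begin{proof}
Set $\theta_i=\theta(s^{a-i}t^i)$. Then $s\theta_{i}=t\theta_{i-1}$, so $s^i\theta_i=t^i\theta_0$ for $0\le i\le a$. The case $i=a$ shows that $\theta_0=s^ag$ for some $g\in P_{e-a}$. Therefore $\theta_i=s^{a-i}t^ig$ for all $i$.
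\end{proof}

\begin{exa}\label{exbase}
Let $m=1$, so that $T=P$. The ideal $J=(s,t)^r$ is admissible of degree $r$, and both modules $Y^v(J)$ are shifts of $P/J$. A homogeneous map $J\to P/J$ which sends $P_r$ to $P_e$ with $e\le r-2$ satisfies the hypothesis of Lemma \ref{binary}, so it is zero. Every linear map $P_r\to P_{r-1}$ extends to a homomorphism. Hence $h(J)=r(r+1)$.
\end{exa}

\subsection{Power maps and the window}

Let $J$ be admissible of degree $a$. For $M\ge1$, let $J^{[M]}$ be the ideal generated by the $M$-th powers of the monomial generators of $J$. It is admissible of degree $aM$, and it has the same number of generators as $J$. The decomposition in the next proof is the usual splitting of a direct image under a toric power map; see Thomsen \cite{Tho}. We need the fact that its summands stay in the window.

\begin{lem}\label{power}
We have $h(J^{[M]})\le M^{m+1}h(J)$.
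\end{lem}

\begin{proof}
Let $\phi\colon T\to T$ be the $k$-algebra map which raises each monomial to the $M$-th power, and let $\phi_*$ denote restriction of scalars. Fix $v\in W$. Every monomial of $S$ can be written uniquely as $s^\alpha t^\beta z^M$, where $z$ is a monomial and $\alpha,\beta\in\{0,\dots,M-1\}^m$.

Suppose that this monomial lies in $L^v_j$, and write $j=Mj'+\rho$ with $0\le\rho<M$. Each integer $\alpha_i+\beta_i-v_i$ is congruent to $\rho$ modulo $M$, and lies between $0$ and $2M-1$. Thus
$$
\alpha_i+\beta_i-v_i=\rho-Mv_i'\qquad\text{with } v'\in W,
$$
and $z\in L^{v'}_{j'}$. The pair $(\alpha,\beta)$ determines $\rho$ and $v'$. Conversely, $s^\alpha t^\beta z^M\in L^v$ for every monomial $z\in L^{v'}$. The pairs $(\alpha,\beta)$ which occur correspond to the $M^{m+1}$ choices of $\rho$ and $\alpha$. So $\phi_*L^v$ is a direct sum of $M^{m+1}$ modules $L^{v'}$ with $v'\in W$.

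Since $\phi(J)$ generates $J^{[M]}$, the module $\phi_*Y^v(J^{[M]})$ is the direct sum of the corresponding modules $Y^{v'}(J)$. For the same reason, composition with $\phi$ is an injection
$$
\Hom_T\bigl(J^{[M]},Y^v(J^{[M]})\bigr)\hookrightarrow\Hom_T\bigl(J,\phi_*Y^v(J^{[M]})\bigr).
$$
The right-hand side has dimension at most $M^{m+1}h(J)$.
\end{proof}

\begin{lem}\label{socle}
For $v\in W$ we have $\ell(\soc Y^v(J^{[M]}))\le(ma)^2(2aM)^{m-1}$.
\end{lem}

\begin{proof}
The socle is spanned by monomials. Let $z=s^\alpha t^\beta\in L^v_j$ be one of them. By (\ref{eqtop}), the numbers $j$, $\alpha_i$ and $\beta_i$ lie between $0$ and $2aM-1$.

The monomial $s_1\cdots s_mz$ is divisible by a generator of $J^{[M]}$, and $z$ is not. So $\alpha_i+1=Me$ for some $i$ and some $1\le e\le a$. Using $t_1\cdots t_m$ instead, we get $\beta_l+1=Me'$ for some $l$ and some $1\le e'\le a$. There are $(ma)^2$ choices of $(i,e,l,e')$.

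If $i=l$, this choice determines $j$, and $z$ is determined by the other $m-1$ entries of $\alpha$. If $i\ne l$, then $z$ is determined by $j$ and the $m-2$ entries of $\alpha$ with index different from $i$ and $l$. In both cases there are at most $(2aM)^{m-1}$ possibilities.
\end{proof}

\subsection{Adding a factor}

Set $T'=T^{(m+1)}=\bigoplus_jT_j\otimes P_j$. For an admissible ideal $J\subset T$ of degree $a$, set
$$
J'=\bigoplus_jJ_j\otimes P_j\subset T'.
$$
This ideal is generated by $J_a\otimes P_a$, and it is admissible of degree $a$. We compute the homomorphisms from $J'$ to a module of the same shape.

\begin{prop}\label{segre}
Let $Y$ be a graded $T$-module of finite length, let $w\in\{-1,0\}$, and set $Y'=\bigoplus_jY_j\otimes P_{j+w}$. Then for every $\delta\in\Z$,
\begin{equation}\label{eqsegre}
\begin{split}
\ell\bigl(\Hom_{T'}(J',Y')_\delta\bigr)={}&\ell\bigl(\Hom_T(J,Y)_\delta\bigr)\,p_{\delta+w}\\
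&+\ell(J_a)\,\ell\bigl((\soc Y)_{a+\delta}\bigr)\bigl((a+1)p_{a+\delta+w}-p_{\delta+w}\bigr).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Write $\Sigma=(\soc Y)_{a+\delta}$. We describe two subspaces of $\Hom_{T'}(J',Y')_\delta$. The first is
$$
U_1=\Hom_T(J,Y)_\delta\otimes P_{\delta+w},
$$
where $\psi\otimes f$ acts by $g\otimes u\mapsto\psi(g)\otimes fu$. The second is
$$
U_2=\Hom_k(J_a\otimes P_a,\ \Sigma\otimes P_{a+\delta+w}),
$$
whose elements are extended by zero in degrees greater than $a$. Their intersection is $\Hom_k(J_a,\Sigma)\otimes P_{\delta+w}$. So the right-hand side of (\ref{eqsegre}) is $\ell(U_1+U_2)$. It remains to show that every homomorphism $\varphi$ of degree $\delta$ lies in $U_1+U_2$.

Choose a complement $C$ to $\Sigma$ in $Y_{a+\delta}$. After subtracting an element of $U_2$, we may assume that $\varphi$ sends $J_a\otimes P_a$ into $C\otimes P_{a+\delta+w}$. For $x\in T_1$, $g\in J_a$ and $f\in P_{a-1}$, we have
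$$
(x\otimes s)(g\otimes tf)=(x\otimes t)(g\otimes sf)
$$
in $J'$. Therefore the element
$$
(1\otimes s)\,\varphi(g\otimes tf)-(1\otimes t)\,\varphi(g\otimes sf)\ \in\ C\otimes P
$$
is killed by $x\otimes1$ for all $x\in T_1$. It lies in $\Sigma\otimes P$, so it is zero. We apply Lemma \ref{binary} to each coordinate with respect to a basis of $C$. This gives a linear map $\psi\colon J_a\to C\otimes P_{\delta+w}$ such that
$$
\varphi(g\otimes u)=(1\otimes u)\,\psi(g)\qquad(g\in J_a,\ u\in P_a).
$$

Now let $\sum_ix_ig_i=0$ be a relation in $J$, with $x_i\in T_e$ and $g_i\in J_a$. Then $\sum_i(x_i\otimes s^e)(g_i\otimes s^a)=0$ in $J'$. Applying $\varphi$ and cancelling $1\otimes s^{a+e}$, we get $\sum_i(x_i\otimes1)\psi(g_i)=0$. So each coordinate of $\psi$ with respect to a basis of $P_{\delta+w}$ extends to a homomorphism $J\to Y$. This means that $\varphi\in U_1$.
\end{proof}

The second term of (\ref{eqsegre}) can be large. It becomes negligible if we first apply a power map.

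\begin{prop}\label{step}
Let $J\subset T^{(m)}$ be admissible of degree $a$. Let $b\ge1$ be an integer such that $Y^v(J^{[M]})_j=0$ for all $v\in W$, $M\ge1$ and $j\ge(a+b)M$. Then
$$
h\bigl((J^{[M]})'\bigr)\le b\,h(J)\,M^{m+2}+O(M^{m+1}).
$$
\end{prop}

\begin{proof}
Set $K=J^{[M]}$, $c=aM$ and $\mu=\ell(J_a)=\ell(K_c)$. Fix $(v,w)$ in the window for $m+1$. Set $Y=Y^v(K)$, and define $Y'$ as in Proposition \ref{segre}. We have
$$
\bigl(K'L^{(v,w)}\bigr)_j=\bigl(K_c\,L^v_{j-c}\bigr)\otimes\bigl(P_c\,P_{j-c+w}\bigr).
$$
This equals $(KL^v)_j\otimes P_{j+w}$, except possibly when $j=c$ and $w=-1$. So the natural surjection $Y^{(v,w)}(K')\to Y'$ has a kernel of dimension at most $\mu c$. Since $K'$ has $\mu(c+1)$ generators, we get
$$
\ell\bigl(\Hom_{T'}(K',Y^{(v,w)}(K'))\bigr)\le\ell\bigl(\Hom_{T'}(K',Y')\bigr)+O(M^2).
$$

We sum (\ref{eqsegre}) over $\delta$. If $\Hom_T(K,Y)_\delta\ne0$, then $\delta<bM$, so $p_{\delta+w}\le bM$. By Lemma \ref{power}, the first terms add up to at most $bM\cdot M^{m+1}h(J)$. By (\ref{eqtop}) and Lemma \ref{socle}, the second terms add up to at most
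$$
\mu\cdot\ell(\soc Y)\cdot(c+1)\cdot2c=O(M^{m+1}).\qedhere
$$
\end{proof}

\subsection{Ideals with few deformations}

\begin{thm}\label{few}
For every $m\ge2$ and $\varepsilon>0$, there is an admissible ideal $J\subset T^{(m)}$, of some degree $a$, such that $h(J)<\varepsilon a^{m+1}$.
\end{thm}

\begin{proof}
We start with $m=2$. Let $J=(s,t)^r\subset P$ as in Example \ref{exbase}. A monomial $s^\alpha t^\beta$ outside $J^{[M]}$ satisfies $\lfloor\alpha/M\rfloor+\lfloor\beta/M\rfloor\le r-1$, so its degree is at most $(r+1)M-2$. Hence Proposition \ref{step} applies with $b=1$. The ideal $(J^{[M]})'\subset T^{(2)}$ has degree $rM$, and
$$
\limsup_{M\to\infty}\frac{h\bigl((J^{[M]})'\bigr)}{(rM)^3}\le\frac{r(r+1)}{r^3}.
$$
We choose $r$ large, and then $M$ large.

Suppose that $J\subset T^{(m)}$ satisfies the statement. By (\ref{eqtop}), Proposition \ref{step} applies with $b=a$. It gives
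$$
\limsup_{M\to\infty}\frac{h\bigl((J^{[M]})'\bigr)}{(aM)^{m+2}}\le\frac{h(J)}{a^{m+1}}<\varepsilon.
$$
So $(J^{[M]})'\subset T^{(m+1)}$ satisfies the statement for large $M$.
\end{proof}

\section{Smooth points in dimension four}\label{secfour}

In this section we take $m=2$, where the Segre ring is already a hypersurface. We compute the tangent space at the ideals constructed above, and show that they are unobstructed.

\subsection{The tangent space}

Set $x_1=s\otimes s$, $x_2=s\otimes t$, $x_3=t\otimes s$ and $x_4=t\otimes t$. Then
$$
T=T^{(2)}=Q/(F),\qquad F=x_1x_4-x_2x_3.
$$
Fix $r\ge1$ and $M\ge2$, and set $a=rM$. Let
$$
K=(s^M,t^M)^r\subset P,\qquad B=P/K,\qquad J=K'\subset T,\qquad A=T/J=\bigoplus_jB_j\otimes P_j.
$$
Let $I\subset Q$ be the preimage of $J$. The resolution of $(s,t)^r$ pulls back, under the flat map $s\mapsto s^M$, $t\mapsto t^M$, to
\begin{equation}\label{eqHB}
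0\to P(-a-M)^{\oplus r}\to P(-a)^{\oplus(r+1)}\to K\to0.
\end{equation}
So $\Tor_1^P(B,k)$ is concentrated in degree $a$. The socle of $B$ has dimension $r$, and it is concentrated in the top degree $a+M-2$.

\begin{prop}\label{tangentfour}
The algebra $A$ has length $d=\frac16r(r+1)(2r+1)M^3$. The module $\Hom_T(J,A)$ is concentrated in degrees $\delta\ge0$. The image of $\ev\colon\Hom_Q(I,A)\to A$ equals $\mathfrak j$, and
\begin{equation}\label{eqdim}
\ell\bigl(\Hom_Q(I,A)\bigr)=d-1+\tfrac16r(r+1)(M^3-M)+r^2(r+1)^2M^2.
\end{equation}
\end{prop}

\begin{proof}
A basis of $B$ consists of the monomials $s^\alpha t^\beta z^M$, where $0\le\alpha,\beta<M$ and $z$ is a monomial of degree $i\le r-1$. Hence
$$
d=\sum_{i=0}^{r-1}(i+1)\sum_{\alpha,\beta}(\alpha+\beta+Mi+1)=M^3\sum_{i=0}^{r-1}(i+1)^2.
$$

We apply Proposition \ref{segre} to $K$ and $B$, with $w=0$. Both terms of (\ref{eqsegre}) vanish for $\delta<0$, since $M\ge2$. For $\delta\ge0$ we have $B_{a+M+\delta}=0$, so (\ref{eqHB}) gives $\Hom_P(K,B)_\delta=B_{a+\delta}^{\oplus(r+1)}$. It also gives
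$$
\ell(B_{a+\delta})=(a+\delta+1)-(r+1)(\delta+1)=r(M-1-\delta)\qquad(0\le\delta\le M-2).
$$
The second term of (\ref{eqsegre}) occurs only for $\delta=M-2$. Therefore
\begin{align*}
\ell\bigl(\Hom_T(J,A)\bigr)&=r(r+1)\sum_{\delta=0}^{M-2}(M-1-\delta)(\delta+1)\\
&\qquad+r(r+1)\bigl((a+1)(a+M-1)-(M-1)\bigr)\\
&=\tfrac16r(r+1)(M^3-M)+r^2(r+1)^2M^2.
\end{align*}

The partial derivatives of $F$ are the variables, up to sign. So $\mathfrak j$ is the maximal ideal of $A$. By Lemma \ref{hyp}, the image of $\ev$ contains $\mathfrak j$. Conversely, let $\varphi\in\Hom_Q(I,A)$. We have $x_1^a,\ x_1^{a-1}x_2\in I$, and
$$
x_1^{a-1}\varphi(F)=x_4\,\varphi(x_1^a)-x_3\,\varphi(x_1^{a-1}x_2).
$$
Since $I\subset(x_3,x_4)+(x_1,x_2)^a$, the element $x_1^{a-1}$ is not in $(x_3,x_4)A$. So $\varphi(F)$ is not a unit. The image of $\ev$ is therefore $\mathfrak j$, which has dimension $d-1$. Now (\ref{eqdim}) follows from (\ref{eqhyp}).
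\end{proof}

\subsection{The obstruction space}

\begin{lem}\label{obstruction}
We have $\Ext^1_T(J,A)_\delta=0$ for $\delta\ge0$.
\end{lem}

\begin{proof}
We tensor the degree $j$ part of (\ref{eqHB}) with $P_j$, and sum over $j$. This gives
$$
0\to\bigl(L^{(-a-M,0)}\bigr)^{\oplus r}\to\bigl(L^{(-a,0)}\bigr)^{\oplus(r+1)}\to J\to0.
$$
The module $L^{(-a-M,0)}$ is generated in degree $a+M$, so it has no nonzero map to $A$ of degree $\delta\ge0$. Hence it is enough to prove that $\Ext^1_T(L^{(-a,0)},A)_\delta=0$.

We resolve $L^{(-a,0)}$ by modules in the window. Set $\Lambda=L^{(0,-1)}$. The resolution of $(s,t)^a$, used in the second factor, gives an exact sequence
$$
0\to\Lambda(-a)^{\oplus a}\to T(-a)^{\oplus(a+1)}\to L^{(-a,0)}\to0.
$$
Here the middle term has a basis $\mathbf e_0,\dots,\mathbf e_a$, and $\mathbf e_i$ maps to $1\otimes s^{a-i}t^i$. An element $\lambda$ of the $i$-th copy of $\Lambda$ maps to $(1\otimes t)\lambda\,\mathbf e_{i-1}-(1\otimes s)\lambda\,\mathbf e_i$. We have to extend every map $\Lambda(-a)^{\oplus a}\to A$ of degree $\delta$ to the middle term.

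Set $e=a+\delta$. A map $\Lambda(-a)\to A$ of degree $\delta$ sends the generators $s\otimes1$ and $t\otimes1$ to elements $u,u'\in B_{e+1}\otimes P_{e+1}$. They satisfy $(t\otimes s)u=(s\otimes s)u'$, hence $(t\otimes1)u=(s\otimes1)u'$. The Koszul homology $\Tor_1^P(B,k)$ vanishes in degree $e+2$. So $u=(s\otimes1)y$ and $u'=(t\otimes1)y$ for some $y\in B_e\otimes P_{e+1}$, and the map is multiplication by $y$.

A map on $\Lambda(-a)^{\oplus a}$ is thus given by elements $y_1,\dots,y_a$. It extends if there are $z_0,\dots,z_a\in B_e\otimes P_e$ with
$$
y_i=(1\otimes t)z_{i-1}-(1\otimes s)z_i\qquad(1\le i\le a).
$$
By Lemma \ref{binary}, the corresponding map $P_e^{\oplus(a+1)}\to P_{e+1}^{\oplus a}$ has kernel isomorphic to $P_{e-a}$. Its rank is $(a+1)(e+1)-(e-a+1)=a(e+2)$, so it is surjective.
\end{proof}

\subsection{The components}

The use of degrees in the next proof follows Jelisiejew \cite{Jel19} and Satriano--Staal \cite{SS}. We apply it on the cone $\Spec T$, where there are no negative tangents at all.

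\begin{thm}\label{four}
The point $[I]$ is a smooth point of $\Hilb^d(\A^4)$. The component through it is elementary, and its dimension is given by \textup{(\ref{eqdim})}.
\end{thm}

\begin{proof}
Let $(\mathcal O,\m)$ be the local ring of $\Hilb^d(\Spec T)$ at $[J]$. This point is fixed by the scaling action of $\mathbb G_m$. So each ring $\mathcal O/\m^{j+1}$ has a grading for which the universal ideal is homogeneous. The cotangent space $N=\m/\m^2$ is dual to $\Hom_T(J,A)$. By Proposition \ref{tangentfour}, it lies in degrees $\le0$.

We first show that $\mathcal O$ is regular. For each $j\ge1$, a graded lifting of $N$ gives a graded surjection
$$
C_j=\Sym(N)/(N)^{j+1}\longrightarrow\mathcal O/\m^{j+1}.
$$
Suppose that one of these has a nonzero kernel $\mathfrak a$, and take $j$ minimal. Then $j\ge2$ and $\mathfrak a\subset\Sym^jN$. The obstruction to lifting the universal family to $C_j$ is an element of degree zero in $\Ext^1_T(J,A)\otimes\mathfrak a$ (see Appendix). The first factor lies in negative degrees by Lemma \ref{obstruction}, and the second lies in degrees $\le0$. So the family lifts. The lift gives a section $\mathcal O/\m^{j+1}\to C_j$. This section is bijective on cotangent spaces, so it is surjective. This contradicts $\mathfrak a\ne0$.

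The source of the morphism $\Psi$ of Lemma \ref{hyp} is therefore smooth at $(0,[J])$. By Proposition \ref{tangentfour}, its differential is surjective. So a minimal set of generators of the maximal ideal at $[I]$ pulls back to part of a regular system of parameters. These generators satisfy no power series relation. Hence $[I]$ is a smooth point, and $\Psi$ is smooth at $(0,[J])$.

Finally, consider the characteristic polynomial of $x_i$ acting on the universal quotient over $\mathcal O/\m^{j+1}$. Its coefficients, except the leading one, are homogeneous of positive degree. So they are zero. As this holds for all $j$, they are zero in $\mathcal O$. Thus every subscheme of $\Spec T$ near $[J]$ is supported at the vertex. Since $\Psi$ is open near $(0,[J])$, every subscheme of $\A^4$ near $[I]$ is supported at one point.
\end{proof}

\begin{rmk}
For $r=1$ and $M=2$ we get $d=8$ and dimension $25$. This is the component of Iarrobino--Emsalem. For fixed $r$ and $M\to\infty$, the ratio of the dimension to $d$ tends to $1+\frac1{2r+1}$.
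\end{rmk}

\begin{cor}\label{corfour}
The smallest dimension of a generically reduced component of $\Hilb^d(\A^4)$ is at least $d+3$, and it is $d+O(d^{8/9})$ as $d\to\infty$.
\end{cor}

\begin{proof}
The lower bound is Proposition \ref{lower}. For large $d$, set
$$
r=\lfloor d^{1/9}\rfloor,\qquad c=\tfrac16r(r+1)(2r+1),\qquad M=\lfloor(d/c)^{1/3}\rfloor.
$$
Then $M$ has order $d^{2/9}$, and $0\le d-cM^3=O(d^{7/9})$. Both $r^2M^3$ and $r^4M^2$ are $O(d^{8/9})$. We add $d-cM^3$ distinct reduced points, away from the origin, to the subscheme of Theorem \ref{four}. The result is a smooth point of $\Hilb^d(\A^4)$ (see Appendix). By (\ref{eqdim}), the dimension at this point is $d+O(d^{8/9})$.
\end{proof}

\section{Comparison between a Segre ring and its projection}\label{seccompare}

In this section $n\ge4$, $m=n-2$ and $T=T^{(m)}$, so that $T$ has dimension $n-1$. We replace $T$ by a hypersurface ring with the same field of fractions. We show that for the ideals $J^{[M]}$ this changes only the terms of lower order in $M$. Estimates of this kind are familiar from Monsky's work on Hilbert--Kunz functions \cite{Mon}.

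\subsection{Projection to a hypersurface}

By the separable form of Noether normalization \cite[Chapter 16]{Eis}, there are $y_1,\dots,y_{n-1}\in T$ such that $T$ is finite over $k[y_1,\dots,y_{n-1}]$ and the extension of fraction fields is separable. Choose a primitive element $y_n\in T$ for this extension. After subtracting constants, we may assume that all the $y_i$ lie in $T_+$. Set
$$
R=k[y_1,\dots,y_n]\subset T,\qquad\m=(y_1,\dots,y_n)R.
$$
The kernel of $Q\to R$, $x_i\mapsto y_i$, is a prime of height one. So $R=Q/(F)$ with $F$ irreducible. Since $T$ is finite and birational over $R$, there is a nonzero $\gamma\in R$ with $\gamma T\subset R$.

Fix an admissible ideal $J\subset T$ of degree $a$. For $M\ge1$, set
$$
K=J^{[M]},\qquad B=T/K,\qquad\bar I=\gamma K+(y_1^{2aM},\dots,y_n^{2aM})R,\qquad A=R/\bar I.
$$
Let $I_M\subset Q$ be the preimage of $\bar I$, and let $d_M=\ell(A)$. By (\ref{eqtop}) we have $T_+^{2aM}\subset K$. Therefore
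\begin{equation}\label{eqsandwich}
\gamma K\subset\bar I\subset K.
\end{equation}
The number of generators of the ideal $K$ does not depend on $M$, and $T$ is finite over $R$. So $\bar I$ is generated over $R$ by at most $\nu$ elements, where $\nu$ does not depend on $M$.

\begin{lem}\label{error}
Let $f\in R$ be a fixed nonzero element. The kernel and the cokernel of multiplication by $f$ on $A$, and on $B$, have dimension $O(M^{n-2})$.
\end{lem}

\begin{proof}
In each case the kernel and the cokernel have the same dimension. The two cokernels are quotients of
$$
R/\bigl(fR+\m^{2naM}\bigr)\qquad\text{and}\qquad T/\bigl(fT+T_+^{2aM}\bigr).
$$
The rings $R/fR$ and $T/fT$ have dimension at most $n-2$. So their Hilbert--Samuel polynomials have degree at most $n-2$.
\end{proof}

\subsection{Length and tangent space}

\begin{prop}\label{transfer}
There is a constant $e\ge a^{m+1}/(m+1)$ such that
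$$
d_M=(e+o(1))M^{n-1}.
$$
Moreover,
$$
\ell\bigl(\Hom_Q(I_M,A)\bigr)\le d_M+h(J)M^{n-1}+O(M^{n-2}),
$$
and the dimension of $\Hilb^{d_M}(\A^n)$ at $[I_M]$ is at least $d_M-O(M^{n-2})$.
\end{prop}

\begin{proof}
The monomials $s^\alpha t^\beta\in T_j$ correspond to the lattice points of the cone
$$
\sigma=\{(j,\alpha_1,\dots,\alpha_m)\in\mathbb R^{m+1}:0\le\alpha_i\le j\}.
$$
Let $\Omega$ be obtained from $\sigma$ by removing the translates $u+\sigma$, where $u$ runs over the monomial generators of $J$. This is a bounded set, defined by finitely many linear inequalities. The monomials of $B$ correspond to the lattice points of $M\Omega$. Thus $\ell(B)=(e+o(1))M^{m+1}$, where $e$ is the volume of $\Omega$. Since $\Omega$ contains the part of $\sigma$ where $j<a$, we have $e\ge a^{m+1}/(m+1)$.

By (\ref{eqsandwich}) and the inclusion $\gamma T\subset R$, there is a natural map $A\to B$ whose kernel and cokernel are killed by $\gamma$. By Lemma \ref{error}, both have dimension $O(M^{n-2})$. This proves the formula for $d_M$. Since $\bar I$ has at most $\nu$ generators, it also gives
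\begin{equation}\label{eqAB}
\ell\bigl(\Hom_R(\bar I,A)\bigr)\le\ell\bigl(\Hom_R(\bar I,B)\bigr)+O(M^{n-2}).
\end{equation}

For $\varphi\in\Hom_R(\bar I,B)$, define $\tilde\varphi\colon K\to B$ by $\tilde\varphi(g)=\gamma\,\varphi(\gamma g)$. This map is $T$-linear. Indeed, for $x\in T$ we have $\gamma x\in R$, so
$$
\tilde\varphi(xg)=\varphi(\gamma x\cdot\gamma g)=\gamma x\,\varphi(\gamma g)=x\,\tilde\varphi(g).
$$
If $\tilde\varphi=0$, then $\gamma^2\varphi(g)=0$ for all $g\in\bar I$. So $\varphi$ sends the generators of $\bar I$ to the kernel of $\gamma^2$ on $B$. By Lemma \ref{error}, such maps form a space of dimension $O(M^{n-2})$. Together with Lemma \ref{power}, this gives
$$
\ell\bigl(\Hom_R(\bar I,B)\bigr)\le\ell\bigl(\Hom_T(K,B)\bigr)+O(M^{n-2})\le h(J)M^{n-1}+O(M^{n-2}).
$$
The bound on the tangent space now follows from (\ref{eqAB}) and (\ref{eqhyp}).

Since $F$ is irreducible and $k$ is algebraically closed, some partial derivative of $F$ is nonzero in $R$. Lemma \ref{error} gives $\ell(A/\mathfrak j)=O(M^{n-2})$. The last assertion follows from Lemma \ref{hyp}.
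\end{proof}

\subsection{Conclusion}

\begin{thm}\label{main}
Let $n\ge4$ and $\varepsilon>0$. For all sufficiently large $d$:
\begin{enumerate}
\item $d+n-1\le t_n(d)\le(1+\varepsilon)d$;
\item $\Hilb^d(\A^n)$ has an irreducible component whose dimension differs from $d$ by at most $\varepsilon d$;
\item the variety of $n$-tuples of commuting $d\times d$ matrices has an irreducible component whose dimension differs from $d^2$ by at most $\varepsilon d$.
\end{enumerate}
\end{thm}

\begin{proof}
The lower bound in the first assertion is Proposition \ref{lower}. Since $m=n-2\ge2$, Theorem \ref{few} gives an admissible ideal $J\subset T$ of degree $a$ with
$$
(m+1)\,h(J)<\tfrac{\varepsilon}{2}\,a^{m+1}.
$$
By Proposition \ref{transfer}, the tangent space at $[I_M]$ has dimension at most $(1+\frac\varepsilon2+o(1))\,d_M$. The Hilbert scheme has dimension at least $(1-o(1))\,d_M$ at this point.

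For large $d$, let $M$ be the largest integer with $d_M\le d$. Since $d_{M+1}/d_M\to1$, we have $d-d_M=o(d)$. Let $Z$ be the union of $\Spec(Q/I_M)$ and $d-d_M$ distinct reduced points away from the origin. Each of these points adds $n$ to the dimension of the tangent space and to the local dimension (see Appendix). So for large $d$, both dimensions at $[Z]$ lie between $(1-\varepsilon)d$ and $(1+\varepsilon)d$. This proves the first two assertions.

A component of $\Hilb^d(\A^n)$ of dimension $D$ gives a component of the commuting variety of dimension $d^2+D-d$ (see Appendix). This proves the third assertion.
\end{proof}

\appendix
\section{Standard facts on Hilbert schemes of points}

\subsection{Tangents and obstructions}

Let $T$ be a finitely generated $k$-algebra, and let $A=T/J$ have length $d$. The tangent space to $\Hilb^d(\Spec T)$ at $[J]$ is $\Hom_T(J,A)$.

Let $C'\to C$ be a surjection of local Artinian $k$-algebras with residue field $k$, whose kernel $\mathfrak a$ is killed by the maximal ideal. A deformation of the quotient $A$ over $C$ has a canonical obstruction class in $\Ext^1_T(J,A)\otimes\mathfrak a$. This class vanishes if and only if the deformation lifts to $C'$; see \cite[\S6.4]{FGA}. Being canonical, it is invariant under any group which acts on all the data. In particular, it has degree zero when all the data are graded.

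\subsection{Disjoint unions}

Let $Z=Z_1\sqcup Z_2$, where $Z_i\subset\A^n$ has length $d_i$. An infinitesimal deformation of $Z$ is the same as a pair of deformations of $Z_1$ and $Z_2$. So the completed local ring of $\Hilb^{d_1+d_2}(\A^n)$ at $[Z]$ is that of $\Hilb^{d_1}(\A^n)\times\Hilb^{d_2}(\A^n)$ at $([Z_1],[Z_2])$. Local dimensions and dimensions of tangent spaces add, and $[Z]$ is a smooth point if both $[Z_i]$ are.

\subsection{Commuting matrices}

Let $C_n(d)$ be the scheme of $n$-tuples of commuting $d\times d$ matrices. Let $U\subset C_n(d)\times\A^d$ be the open subscheme of pairs $(X,u)$ such that $u$ generates $k^d$ under the action of $X$. Sending $(X,u)$ to the annihilator of $u$ makes $U$ a principal $\operatorname{GL}_d$-bundle over $\Hilb^d(\A^n)$; see \cite{JS}. So a component of the Hilbert scheme of dimension $D$ gives a component of $U$ of dimension $D+d^2$. Its closure is the product of $\A^d$ with a component of $C_n(d)$ of dimension $D+d^2-d$.

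\end{document}
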